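# A short proof of the insertion basis theorem for $\mathfrak M_{0,n}^\delta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carr's thesis, in joint work with Brown and Schneps, gives an explicit basis of *insertion forms* for the top cohomology of the partial compactification $\mathfrak M_{0,n}^\delta$. We give a short and complete proof of this theorem. On the combinatorial side, we show that the insertion forms are triangular for the lexicographic order, with exactly the leading words that convergence allows. On the geometric side, we remove the boundary divisors in an order for which each is a retract of the space remaining at that stage. This shows, without operads or mixed Hodge theory, that the cohomology of $\mathfrak M_{0,n}^\delta$ injects into that of $\mathfrak M_{0,n}$.

## 1. Introduction

Every multiple zeta value is the integral of a logarithmic form over a simplex, the first example being
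$$\zeta(2)=\int_{0<t_1<t_2<1}\frac{dt_1\,dt_2}{(1-t_1)\,t_2}.$$
The simplex is a cell of the real locus of a moduli space of genus zero curves. Brown [Br] proved that all convergent integrals of rational logarithmic top forms over this cell are rational combinations of multiple zeta values. One therefore wants a basis of the convergent forms. Such a basis is the central result of Carr's thesis [Ca, §1.6 and Chapter 3], published in [BCS].

### 1.1. Main results

Throughout, $n\ge3$, $S=\{1,\dots,n\}$ and $\ell=n-2$. We write $\mathfrak M=\mathfrak M_{0,n+1}$, with marked points labelled by $S\cup\{\infty\}$. Cohomology has complex coefficients.

**The partial compactification.** The boundary divisors $D_T$ of the stable compactification $\overline{\mathfrak M}$ are indexed by the subsets $T\subsetneq S$ with $|T|\ge2$. We call $T$ a *chord* if it is an interval of integers. The chords index the divisors bounding the standard cell, and
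$$\mathfrak M^\delta=\overline{\mathfrak M}\setminus\bigcup_{T\text{ not a chord}}D_T .$$

**Insertion forms.** Each ordering $w$ of $S$ defines a cell-form $\omega(w)$ on $\mathfrak M$. It is a *01 cell-form* if $1$ is immediately followed by $n$ in $w$. The *insertion forms* are the $\omega(\xi)$ for $\xi$ in a set $\mathcal W_S$ of sums of such orderings, recalled in §3.1. They include the convergent 01 cell-forms, for which all insertions are trivial.

**Theorem 1.1** ([Ca], [BCS]). *The insertion forms are regular on $\mathfrak M^\delta$, and their classes form a basis of $H^\ell(\mathfrak M^\delta)$. They also form a basis of the space of logarithmic $\ell$-forms on $\overline{\mathfrak M}$ with no pole along the boundary of the standard cell.*

The forms are defined over $\mathbb Q$. Algebraic de Rham cohomology over $\mathbb Q$ becomes complex cohomology on tensoring with $\mathbb C$ [Gr], so the theorem over $\mathbb Q$ follows.

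The paper is organised as follows. In §2 we prove three elementary properties of cell-forms. In §3 we show that insertion forms converge, and find their leading words. In §4 we prove that $H^*(\mathfrak M^\delta)\to H^*(\mathfrak M)$ is injective. Theorem 1.1 is deduced in §5. No result of [Ca] or [BCS] is assumed.

### 1.2. Relation to earlier work

The theorem has a combinatorial half and a geometric half.

The combinatorial half describes the forms whose residues along chords vanish. In [Ca] and [BCS] it is proved using composed residue maps and an induction over nested blocks. We use only a single residue, at a block of the leading word. The definitions and the statements in §2.2 come from those works, as does the contraction of maximal blocks (see also [AA]). Triangularity of Lyndon shuffles goes back to Radford [Ra]. Dotsenko [Do] used leading terms to reprove the related theorem of Salvatore and Tauraso [ST] that the nonsymmetric Lie operad is free.

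The geometric half is the injectivity of restriction to $\mathfrak M$. The argument in [Ca, §4.2] assumes that $d\alpha$ has a pole wherever $\alpha$ does, which fails for $\alpha=dg/g$. Injectivity was later proved by Dupont and Vallette [DV] and by Alm and Petersen [AP], through cofreeness of the gravity cooperad and mixed Hodge theory. A second proof in [AP], the closest to ours, follows weights through a sequence of blow-ups and deletions of weighted moduli spaces.

Our argument in §4 is modelled on deletion and restriction for hyperplane arrangements. The cross-ratios and products of forgetful maps that it uses come from [Br] (see also [BD]). The contributions here, which we have not found in the literature, are the ordering of divisors in Lemma 4.2 and the description of leading words in Proposition 3.7 and Lemma 5.1.

## 2. Cell-forms and residues

### 2.1. Moduli spaces

For a finite set $A$ with $|A|\ge2$, let $\mathfrak M_A=\mathfrak M_{0,A\cup\{\infty\}}$. This is the space of distinct points $(z_a)_{a\in A}$ of $\mathbb C$ modulo affine transformations. Arnol'd [Ar] showed that
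$$\dim H^{|A|-2}(\mathfrak M_A)=(|A|-1)!. \tag{2.1}$$

The compactification $\overline{\mathfrak M}_A$ is smooth. Its boundary is a normal crossing union of smooth divisors $D_T$, for $T\subsetneq A$ with $|T|\ge2$. A stable curve $x$ lies in $D_T$ when a node separates $T$ from the other marked points. We then call $T$ a *cluster* of $x$.

Given $T$, choose $e\in T$ and put $A/T=(A\setminus T)\cup\{e\}$. We use the following standard facts [Kn], [Ke].

* **(M1)** Gluing identifies $\overline{\mathfrak M}_T\times\overline{\mathfrak M}_{A/T}$ with $D_T$. The clusters of a glued curve are $T$, the clusters of the first factor, and those of the second factor with $e$ replaced by $T$. The part of $D_T$ lying on no other boundary divisor is $D_T^\circ=\mathfrak M_T\times\mathfrak M_{A/T}$.
* **(M2)** For $B\subset A$ with $|B|\ge2$, there is a forgetful morphism $f_B:\overline{\mathfrak M}_A\to\overline{\mathfrak M}_B$. The clusters of $f_B(x)$ are the sets $T'\cap B$, for $T'$ a cluster of $x$, with $2\le|T'\cap B|<|B|$. Under (M1), the map $(f_T,f_{A/T})$ is the identity on $D_T$.
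* **(M3)** Consider the cross-ratio $\frac{(z_i-z_j)(z_k-z_l)}{(z_i-z_k)(z_j-z_l)}$ of four distinct marked points. It has simple zeros along the divisors separating $\{i,j\}$ from $\{k,l\}$, simple poles along those separating $\{i,k\}$ from $\{j,l\}$, and no other zeros or poles.

We also use the Gysin sequence. For a smooth closed hypersurface $Z$ in a smooth variety $U$, the sequence
$$\cdots\to H^k(U)\to H^k(U\setminus Z)\xrightarrow{\ \mathrm{Res}\ }H^{k-1}(Z)\to H^{k+1}(U)\to\cdots \tag{2.2}$$
is exact. If $g$ is a reduced equation for $Z$ and $\beta$ is a closed form on $U$, then $\mathrm{Res}(dg/g\wedge\beta)=\beta|_Z$.

### 2.2. Cell-forms

All words have distinct letters, and a *word on $A$* uses every letter of $A$. A *factor* is a contiguous subword; we also use this name for its set of letters. The shuffle product $u\,ш\,v$ of disjoint words is the sum of all their interleavings. For a linear combination $\xi$ of words, $(\xi|w)$ denotes the coefficient of $w$.

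For a word $w=w_1\cdots w_m$ on $A$, put
$$\langle w\rangle=\prod_{i=1}^{m-1}\frac1{z_{w_{i+1}}-z_{w_i}} .$$
Fix an order on $A$, and let $\mu_A$ be the contraction of $\bigwedge_a dz_a$ with the vector fields $\sum\partial_a$ and $\sum z_a\partial_a$. The form $\langle w\rangle\mu_A$ is invariant under affine transformations and horizontal. It therefore descends to a top form $\omega(w)$ on $\mathfrak M_A$, the *cell-form* of $w$. In any normalisation $z_p=0$, $z_q=1$,
$$\omega(w)=\pm\langle w\rangle\bigwedge_{a\ne p,q}dz_a ,$$
with a sign independent of $w$. Taking $z_1=0$ and $z_n=1$ gives the cell-form attached in [Ca] to the polygon $(w,\infty)$. We extend $\langle\cdot\rangle$ and $\omega$ linearly.

**Lemma 2.1.** *The map $\omega$ vanishes on the shuffle product of two nonempty words.*

*Proof.* We show by induction on length that $\langle p(u\,ш\,v)\rangle=\langle pu\rangle\langle pv\rangle$ for a letter $p$. This is clear if $u$ or $v$ is empty. For nonempty words $au$ and $bv$, put $R=\langle au\rangle\langle bv\rangle$. We have $au\,ш\,bv=a(u\,ш\,bv)+b(au\,ш\,v)$, and by induction
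$$\langle a(u\,ш\,bv)\rangle=\frac R{z_b-z_a},\qquad \langle b(au\,ш\,v)\rangle=\frac R{z_a-z_b}.$$
Dividing these by $z_a-z_p$ and $z_b-z_p$ respectively and adding gives $R/\big((z_a-z_p)(z_b-z_p)\big)$, which completes the induction. Adding them as they stand gives $\langle au\,ш\,bv\rangle=0$. ∎

Let $\xi$ be a linear combination of words on $A$, and let $T\subsetneq A$ with $|T|\ge2$. For possibly empty words $x,y$ such that $xy$ is a word on $A\setminus T$, set
$$\xi_{x,y}=\sum_{u\text{ a word on }T}(\xi|xuy)\,u .$$

**Lemma 2.2.** *The form $\omega(\xi)$ has at most a simple pole along $D_T$. Its residue on $D_T^\circ$ is*
$$\mathrm{Res}_T\,\omega(\xi)=\pm\sum_{x,y}\omega(\xi_{x,y})\otimes\omega(xey).$$

*Proof.* Choose $q\in T\setminus\{e\}$ and $h\in A\setminus T$. Normalise $z_e=0$, $z_h=1$, and write $z_i=\varepsilon c_i$ for $i\in T$, with $c_e=0$ and $c_q=1$. Then $\varepsilon$, the remaining $c_i$ and the remaining $z_j$ are the usual local coordinates along $D_T^\circ=\{\varepsilon=0\}$. The change of variables has Jacobian $\pm\varepsilon^{|T|-2}$.

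The order of the pole of $\langle w\rangle$ in $\varepsilon$ is the number of adjacent pairs of letters of $w$ that both lie in $T$. This is at most $|T|-1$, with equality exactly when $w=xuy$ for a word $u$ on $T$. In that case $\varepsilon^{|T|-1}\langle w\rangle$ tends to $\langle u\rangle(c)\,\langle xey\rangle(z)$ as $\varepsilon\to0$. ∎

For distinct $p,q\in A\cup\{\infty\}$, call $w$ a *$pq$-word* if $q$ immediately follows $p$ in the cyclic order $(w,\infty)$. Thus an $\infty q$-word begins with $q$, and a $p\infty$-word ends with $p$.

**Lemma 2.3.** *For fixed $p$ and $q$, the cell-forms of the $pq$-words on $A$ give a basis of $H^{|A|-2}(\mathfrak M_A)$.*

*Proof.* There are $(|A|-1)!$ such words, so by (2.1) it suffices to prove independence. If $|A|=2$, the only form is $\pm1$. Let $|A|\ge3$, suppose that a combination $\xi$ of $pq$-words has zero class, and fix a $pq$-word $w$.

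Either $w$ has a factor $qj$ or it has a factor $jp$, with $j\in A\setminus\{p,q\}$. Let $T$ be this two-letter factor, with $e=q$ or $e=p$ respectively. In every $pq$-word having $T$ as a factor, the two letters of $T$ occur in the same order. Contracting $T$ to $e$ turns these words into distinct $pq$-words on $A/T$. Since $\mathfrak M_T$ is a point, Lemma 2.2 gives a relation between their classes, with the same coefficients. By induction, $(\xi|w)=0$. ∎

## 3. Insertion words and convergence

### 3.1. Lyndon insertions

A *block* of a word is a factor of length at least two whose letters form an interval. A word is *Lyndon* if it begins with its least letter. We state the two constructions of [BCS, §3.3] together. In Definition 3.2 and in the inductions of this section, $S$ may be any interval with at least two elements, and $1$ and $n$ stand for its endpoints. A block is *proper* if it is not all of $S$.

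**Definition 3.1.** Let $k\ge2$.

* A *shuffle frame* is a set of $s\ge2$ Lyndon words $F_1,\dots,F_s$ without blocks, whose letters partition $\{1,\dots,k\}$. Its *fixed letters* are the first letters of the $F_j$.
* A *word frame* is a single $1k$-word $F_1$ on $\{1,\dots,k\}$ with no block other than itself; here $s=1$. Its *fixed letters* are $1$ and $k$.

These are the convergent Lyndon shuffles and the special convergent $1k$-words of [BCS].

**Definition 3.2.** If $B$ has one element, let $\mathcal L_B$ consist of that letter. To construct an element on $S$, choose

1. a frame $F_1,\dots,F_s$ on $\{1,\dots,k\}$;
2. a partition of $S$ into intervals $B_1<\dots<B_k$, with $|B_i|=1$ for each fixed letter $i$;
3. elements $\xi_i\in\mathcal L_{B_i}$.

Replace each letter $i$ of $F_j$ by $\xi_i$, obtaining a sum of words $\widehat F_j$, and put
$$\xi=\widehat F_1\,ш\cdots ш\,\widehat F_s .$$
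The elements obtained from shuffle frames form the set $\mathcal L_S$ of *Lyndon insertion shuffles*. Those obtained from word frames form the set $\mathcal W_S$ of *Lyndon insertion words*. The latter are sums of $1n$-words.

**Example 3.3.** Inserting $3\,ш\,4$ in place of the letter $3$ in the shuffle frame $\{13,2\}$ gives $(134+143)\,ш\,2\in\mathcal L_{\{1,\dots,4\}}$. The same insertion in the word frame $3142$ gives $(3\,ш\,4)152\in\mathcal W_{\{1,\dots,5\}}$.

Let $C_j$ be the set of letters of $\widehat F_j$. We attach to $\xi$ a partial order $P_\xi$ on $S$, recursively. On $B_i$ it is $P_{\xi_i}$. All of $B_i$ precedes all of $B_{i'}$ when $i$ is to the left of $i'$ in some $F_j$. There are no other relations. By induction, **$\xi$ is the sum of all linear extensions of $P_\xi$**.

### 3.2. Convergence

**Lemma 3.4.** *Let $\xi$ be as in Definition 3.2, and let $T$ be a block of a word $w$ occurring in $\xi$. If $\xi$ comes from a word frame, assume that $T\neq S$. Then:*

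1. *$T$ lies in a single $B_i$ or meets at least two of the $C_j$;*
2. *$T$ is a disjoint union of two nonempty sets with no relation of $P_\xi$ between them.*

*Proof.* Suppose that $T\subset C_j$ and that $J=\{i:T\cap B_i\ne\emptyset\}$ has at least two elements. Since $T$ is an interval, so is $J$. If $i$ lies between two letters of $J$ in $F_j$, then $B_i$ lies between two letters of $T$ in $w$, so $i\in J$. Thus $J$ is a block of $F_j$. This is impossible for a shuffle frame. For a word frame it forces $1,k\in J$, hence $1,n\in T$ and $T=S$. This proves (1).

If $T$ meets two of the $C_j$, split it into its intersection with one of them and the remainder. Otherwise $T\subset B_i$ is a block of the restriction of $w$ to $B_i$. That restriction occurs in $\xi_i\in\mathcal L_{B_i}$, so (2) follows by induction. ∎

**Proposition 3.5.** *For $\xi\in\mathcal W_S$, the form $\omega(\xi)$ is regular on $\mathfrak M^\delta$.*

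*Proof.* Let $T$ be a chord and suppose $\xi_{x,y}\ne0$. Then some $xuy$ is a linear extension of $P_\xi$. For any word $u'$ on $T$, the word $xu'y$ is a linear extension exactly when $u'$ is a linear extension of $P_\xi|_T$. So $\xi_{x,y}$ is the sum of all linear extensions of $P_\xi|_T$.

By Lemma 3.4(2) this sum is a shuffle product, so $\omega(\xi_{x,y})=0$ by Lemma 2.1. Lemma 2.2 now shows that $\omega(\xi)$ has no pole along $D_T$. A rational form with no polar divisor on a smooth variety is regular. ∎

### 3.3. Leading words

For $\xi\ne0$, let $\mathrm{lead}(\xi)$ be the lexicographically largest word occurring in $\xi$.

**Definition 3.6.** A word is *reduced* if none of its blocks begins with its least letter. A $1n$-word on $S$ is *admissible* if no proper block contains $1$, contains $n$, or begins with its least letter.

**Proposition 3.7.** *The map $\mathrm{lead}$ is injective on $\mathcal L_S$ and on $\mathcal W_S$. Every reduced word on $S$ lies in $\mathrm{lead}(\mathcal L_S)$, and every admissible word lies in $\mathrm{lead}(\mathcal W_S)$.*

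*Proof.* We use induction on $|S|$. The assertions about $\mathcal L$ are trivial for a single letter.

*The leading word.* The word $w_j=\mathrm{lead}(\widehat F_j)$ is obtained from $F_j$ by replacing each $i$ by $\mathrm{lead}(\xi_i)$. For a word frame, $\mathrm{lead}(\xi)=w_1$.

For a shuffle frame, every word of $\widehat F_j$ begins with $m_j=\min C_j$. Number the factors so that $m_1>\dots>m_s$. All letters of $C_j$ exceed $m_{j+1},\dots,m_s$, so the largest word of $\xi$ exhausts $C_1$, then $C_2$, and so on. In both cases, therefore,
$$\mathrm{lead}(\xi)=w_1\cdots w_s. \tag{3.1}$$

*Injectivity.* For a shuffle frame, we recover the $w_j$ by cutting $\mathrm{lead}(\xi)$ before each letter smaller than all its predecessors. For a word frame there is nothing to cut. By Lemma 3.4(1), the $B_i$ with $|B_i|\ge2$ are exactly the maximal proper blocks of the $w_j$. So $\mathrm{lead}(\xi)$ determines the $B_i$, the frame and the words $\mathrm{lead}(\xi_i)$. By induction it determines the $\xi_i$, and hence $\xi$.

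*Existence.* If $w$ is reduced, cut it in the same way into Lyndon words $w_1,\dots,w_s$, and mark their first letters. Here $s\ge2$, since $w$ is itself a block. If $w$ is admissible, put $s=1$ and $w_1=w$, and mark $1$ and $n$. In either case, no proper block of a $w_j$ contains a marked letter.

The union of two overlapping proper blocks of $w_j$ is a block. It is proper because it contains no marked letter. So the maximal proper blocks of the $w_j$ are pairwise disjoint. Together with the remaining single letters, they partition $S$ into intervals $B_1<\dots<B_k$.

Contract each $B_i$ to the letter $i$, turning $w_j$ into $F_j$. A block of $F_j$ other than $\{1,\dots,k\}$ would expand to a proper block of $w_j$ meeting two of the $B_i$, contrary to maximality. Hence the $F_j$ form a shuffle frame in the first case and a word frame in the second. The fixed letters correspond to the marked letters.

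Finally, the factor of $w$ on $B_i$ is reduced. By induction it equals $\mathrm{lead}(\xi_i)$ for some $\xi_i\in\mathcal L_{B_i}$. By (3.1), these data define an element with leading word $w$. ∎

## 4. The cohomology of the partial compactification

The following result was first proved in [DV] and [AP].

**Theorem 4.1.** *The restriction $H^k(\mathfrak M^\delta)\to H^k(\mathfrak M)$ is injective for every $k$.*

List the chords as $T_1,\dots,T_N$, in weakly increasing order of their least elements, and put
$$U_j=\mathfrak M^\delta\setminus(D_{T_1}\cup\dots\cup D_{T_j}).$$
Thus $U_0=\mathfrak M^\delta$ and $U_N=\mathfrak M$. A stable curve lies in $U_{j-1}$ exactly when all its clusters belong to $\{T_j,\dots,T_N\}$.

**Lemma 4.2.** *The hypersurface $Z=D_{T_j}\cap U_{j-1}$ is the divisor of a regular function $g$ on $U_{j-1}$. There is a morphism $r:U_{j-1}\to Z$ which is the identity on $Z$.*

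*Proof.* Write $T=T_j=\{a,\dots,b\}$. Reading the labels $0$ and $n+1$ as $\infty$, take
$$g=\frac{(z_a-z_b)(z_{b+1}-z_{a-1})}{(z_a-z_{b+1})(z_b-z_{a-1})}.$$
The only chord separating $\{a,b\}$ from $\{a-1,b+1\}$ is $T$. No chord separates $\{a,b+1\}$ from $\{a-1,b\}$, because these pairs alternate in the cyclic order. The first assertion follows from (M3).

Now take $e=a$, and consider
$$r=(f_T,f_{S/T}):\overline{\mathfrak M}\longrightarrow\overline{\mathfrak M}_T\times\overline{\mathfrak M}_{S/T}=D_T .$$
This is the identity on $D_T$, so we need only check that it maps $U_{j-1}$ into itself. Let $x\in U_{j-1}$. By (M1) and (M2), each cluster of $r(x)$ other than $T$ comes from a cluster $T'$ of $x$. By our ordering, $T'$ is a chord with $\min T'\ge a$.

* If $\min T'=a$, one of $T,T'$ contains the other, and $T'$ gives rise only to $T'$ itself.
* If $\min T'>a$, then $T'$ can give rise only to $T'\cap T$ and $T'\setminus T$. When these have at least two elements, they are chords with least element greater than $a$.

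In both cases the resulting clusters belong to $\{T_j,\dots,T_N\}$. Hence $r(x)\in U_{j-1}$. ∎

*Proof of Theorem 4.1.* Let $\alpha$ be a closed form on $Z$. Then $dg/g\wedge r^*\alpha$ is a closed form on $U_j=U_{j-1}\setminus Z$ with residue $\alpha$. So the residue maps in (2.2) are surjective, and $H^k(U_{j-1})\to H^k(U_j)$ is injective for every $k$. Compose these maps for $j=1,\dots,N$. ∎

## 5. The insertion basis for $H^\ell(\mathfrak M^\delta)$

### 5.1. Proof of the main theorem

**Lemma 5.1.** *Let $\xi\neq0$ be a linear combination of $1n$-words. If the class of $\omega(\xi)$ is the restriction of a class on $\mathfrak M^\delta$, then $\mathrm{lead}(\xi)$ is admissible.*

*Proof.* Write $\mathrm{lead}(\xi)=xuy$, where $u$ is a proper block with set of letters $T$. Then $T$ is a chord, so it cannot contain both $1$ and $n$. The class of $\omega(\xi)$ extends to $\mathfrak M\cup D_T^\circ$. By (2.2), its residue on $D_T^\circ$ vanishes in cohomology.

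Choose $e=1$ if $1\in T$, $e=n$ if $n\in T$, and any $e\in T$ otherwise. Then the words $x'ey'$ with $\xi_{x',y'}\ne0$ are distinct $1n$-words on $S/T$. Their classes are independent by Lemma 2.3. Lemma 2.2 and the Künneth formula therefore give
$$[\omega(\xi_{x,y})]=0\quad\text{in }H^{|T|-2}(\mathfrak M_T).$$

On the other hand, $\xi_{x,y}$ is nonzero, with leading word $u$. Consider the three ways in which $u$ could violate admissibility.

* If $1\in T$, every word of $\xi_{x,y}$ ends with $1$, since $1$ is followed by $n\notin T$.
* If $n\in T$, every word of $\xi_{x,y}$ begins with $n$, since $n$ is preceded by $1\notin T$.
* If $u$ begins with $\min T$, so does every word of $\xi_{x,y}$, since $u$ is the largest.

Each case contradicts Lemma 2.3 for $\mathfrak M_T$. ∎

*Proof of Theorem 1.1.* The insertion forms are regular on $\mathfrak M^\delta$ by Proposition 3.5. They are closed, being holomorphic of top degree. The elements of $\mathcal W_S$ are combinations of $1n$-words with distinct leading words, by Proposition 3.7. By Lemma 2.3, their classes are independent on $\mathfrak M$, and hence on $\mathfrak M^\delta$.

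Let $\alpha\in H^\ell(\mathfrak M^\delta)$. By Lemma 2.3, $\alpha|_{\mathfrak M}=[\omega(\xi)]$ for a unique combination $\xi$ of $1n$-words. If $\xi\ne0$, its leading word is admissible by Lemma 5.1. By Proposition 3.7, it is also the leading word of some $\eta\in\mathcal W_S$. Subtracting a suitable multiple of $[\omega(\eta)]$ from $\alpha$ either kills $\xi$ or lowers its leading word.

After finitely many steps we reach a class restricting to zero on $\mathfrak M$. That class is zero by Theorem 4.1. So the insertion forms give a basis of $H^\ell(\mathfrak M^\delta)$.

For the last assertion we use Deligne's theorem [De, 3.2.13–3.2.14]: global logarithmic forms on a smooth projective variety inject into the cohomology of the complement of the normal crossing divisor. Insertion forms are logarithmic by Lemma 2.2. Any logarithmic $\ell$-form regular on $\mathfrak M^\delta$ is cohomologous to a combination of them, and hence equal to that combination. ∎

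**Corollary 5.2.** *The dimension of $H^\ell(\mathfrak M^\delta)$ is the number of admissible words on $S$.*

*Proof.* By Proposition 3.5 and Lemma 5.1, the leading word of each element of $\mathcal W_S$ is admissible. By Proposition 3.7, $\mathrm{lead}$ is then a bijection from $\mathcal W_S$ onto the admissible words. ∎

### 5.2. The cases $\mathfrak M_{0,5}$ and $\mathfrak M_{0,6}$

The only admissible word for $n=4$ is $3142$. With $(z_1,\dots,z_4)=(0,t_1,t_2,1)$, its cell-form is, up to sign, the integrand for $\zeta(2)$ in the introduction.

For $n=5$ there are four admissible words. We put $(z_1,\dots,z_5)=(0,t_1,t_2,t_3,1)$.

| Admissible word | Element of $\mathcal W_S$ | Denominator of the form, up to sign |
|---|---|---|
| $24153$ | $24153$ | $(t_3-t_1)\,t_3\,(1-t_2)$ |
| $31524$ | $31524$ | $t_2\,(1-t_1)(t_3-t_1)$ |
| $43152$ | $(3\,ш\,4)152$ | $t_2\,t_3\,(1-t_1)$ |
| $41532$ | $415(2\,ш\,3)$ | $t_3\,(1-t_1)(1-t_2)$ |

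These are the four basis forms listed in [Ca]. The last two are the integrands for $\zeta(3)$ and $\zeta(2,1)$.

## References

[AA] M. Albert, M. Atkinson, *Simple permutations and pattern restricted permutations*, Discrete Math. 300 (2005).

[AP] J. Alm, D. Petersen, *Brown's dihedral moduli space and freedom of the gravity operad*, Ann. Sci. Éc. Norm. Supér. 50 (2017); arXiv:1509.09274.

[Ar] V. I. Arnol'd, *The cohomology ring of the colored braid group*, Math. Notes 5 (1969).

[BCS] F. Brown, S. Carr, L. Schneps, *The algebra of cell-zeta values*, Compos. Math. 146 (2010); arXiv:0910.0122.

[BD] F. Brown, C. Dupont, *Single-valued integration and superstring amplitudes in genus zero*, arXiv:1910.01107.

[Br] F. Brown, *Multiple zeta values and periods of moduli spaces $\overline{\mathfrak M}_{0,n}$*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[Ca] S. Carr, *Multizeta values: Lie algebras and periods on $\mathfrak M_{0,n}$*, thesis, Université Pierre et Marie Curie, 2008; arXiv:0911.2643.

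[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971).

[Do] V. Dotsenko, *Freeness theorems for operads via Gröbner bases*, arXiv:0907.4958.

[DV] C. Dupont, B. Vallette, *Brown's moduli spaces of curves and the gravity operad*, Geom. Topol. 21 (2017), 2811–2850.

[Gr] A. Grothendieck, *On the de Rham cohomology of algebraic varieties*, Publ. Math. IHÉS 29 (1966).

[Ke] S. Keel, *Intersection theory of moduli space of stable $n$-pointed curves of genus zero*, Trans. Amer. Math. Soc. 330 (1992).

[Kn] F. Knudsen, *The projectivity of the moduli space of stable curves II*, Math. Scand. 52 (1983).

[Ra] D. Radford, *A natural ring basis for the shuffle algebra and an application to group schemes*, J. Algebra 58 (1979).

[ST] P. Salvatore, R. Tauraso, *The operad Lie is free*, J. Pure Appl. Algebra 213 (2009); arXiv:0802.3010.
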